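\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}
\title{New Bounds on the Size of Connected Condorcet Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We construct connected Condorcet domains with $\Omega(2.234^n)$ linear orders on $n$ alternatives, where the best bound for arbitrary Condorcet domains was $\Omega(2.198139^n)$. We also show that a peak-pit Condorcet domain of maximal width has at most $2.374^n$ linear orders, which improves the bound $O(2.461^n)$ on the number of cutpaths in a pseudoline arrangement.
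\keywords{Combinatorics \and Condorcet Domains \and Pseudoline Arrangements}
\end{abstract}

\section{Introduction}

A Condorcet domain is a set of rankings from which voters can choose freely without ever producing a majority cycle. Its size measures how much freedom of opinion is compatible with majority rule, and the central extremal problem of the subject is to find the largest size $f(n)$ of a Condorcet domain on $n$ alternatives \cite{AJ84,Fis97}. This problem heads the list of unsolved problems in mathematical social science in \cite{KRI92}. Exact values are known for $n\le 8$, where $f(8)=224$ \cite{LMR24}, and $f(n)$ is at most exponential in $n$ \cite{Raz00}.

Lower bounds on the rate of growth have moved slowly. Fishburn \cite{Fis97} obtained the base $2.1708$ from his replacement scheme. Karpov and Slinko \cite{KS23} raised it to $2.1890$ by concatenating two domains and adding the shuffles of one linear order from each, a construction that goes back to \cite{DKK12,Sli20}. Karpov, Markstr\"om, Riis and Zhou \cite{KMRZ25} reached $2.1973$ with set-alternating schemes, which give peak-pit domains. The same authors \cite{KMRZ26} then searched for large domains on up to $20$ alternatives with a supercomputer, and applied the replacement scheme to get $f(n)=\Omega(2.198139^n)$. To our knowledge, this is the best bound so far.

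Li \cite{Li25} proved that a maximal Condorcet domain is connected exactly when it is peak-pit. That proof builds a geodesic by carrying a new alternative across a terminal segment of a linear order. It uses the fact that, once a geodesic can be added to a peak-pit domain, all equivalent geodesics can be added without losing any never-condition. In this paper, we produce many linear orders by shuffles, which can also be described by equivalent geodesics. We show that four classes of equivalent geodesics can be inserted where two suitable domains meet, whereas the construction of \cite{KS23} inserts one. The operation can be repeated at several scales, and it gives connected domains of size $\Omega(2.234^n)$. The count rests on one small table that can be checked by hand. The same operation improves the computer records of \cite{KMRZ26} for $n=16$ and $n=20$.

We then apply the opposite operation, the removal of an alternative, to peak-pit domains of maximal width. The maximal domains of this kind are the sets of cutpaths of simple pseudoline arrangements \cite{DKK12,GR08}. Knuth \cite{Knu92} bounded the number of cutpaths by $3^n$, Felsner and Valtr \cite{FV11} by $4n\cdot 2.487^n$, and Dallant \cite{Dal25} by $O(2.461^n)$. We obtain $2.374^n$. From \cite{Knu92} we take the bound on middle exits, and from \cite{FV11} the idea of reading a cutpath in both directions. The new ingredient is a trade-off: a domain with few adjacent swaps shrinks little when an alternative is removed, and a domain with many adjacent swaps has small entropy.

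We do not determine the growth rate in either problem. In particular, our two bounds do not decide whether peak-pit domains of maximal width are exponentially smaller than the largest Condorcet domains.

\section{Condorcet domains}

Let $X$ be a finite set of alternatives. We write a linear order on $X$ as a word, from its top alternative to its bottom alternative. A {\bf domain} is a set $\cd$ of linear orders on $X$. Its restriction to $Z\subseteq X$ is written $\cd_Z$, and its restriction to $X\setminus\{x\}$ is written $\cd_{-x}$.

\begin{definition}
A {\bf never-condition} on a triple $Z$ forbids one alternative of $Z$ to take one of the three positions in the orders of $\cd_Z$. It is a {\bf peak-pit condition} if the forbidden position is the top or the bottom. We call $\cd$ a {\bf Condorcet domain} if it satisfies a never-condition on each triple, and a {\bf peak-pit domain} if it satisfies a peak-pit condition on each triple. A Condorcet domain is {\bf maximal} if no other Condorcet domain on $X$ contains it. It has {\bf maximal width} if it contains some linear order together with its reverse.
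\end{definition}

As in \cite{KMRZ26}, let $h(n)$ be the largest size of a peak-pit domain on $n$ alternatives, and $g(n)$ the largest size of one with maximal width. Thus $g(n)\le h(n)\le f(n)$. Appending a new alternative at the bottom of every order shows that $h$ is non-decreasing.

It is convenient to describe a domain by its initial segments, as is done with the ideal of a domain in \cite{LPS21}. A {\bf family} on $X$ is a collection $\cf$ of subsets of $X$ that contains $\emptyset$ and $X$. A {\bf chain} in $\cf$ is a sequence of members, each obtained from the previous one by adding one alternative. The chains from $\emptyset$ to $X$ correspond to the linear orders whose initial segments all lie in $\cf$. We denote the domain of these orders by $\cd(\cf)$. The {\bf trace} of a set $F$ on $Z$ is $F\cap Z$. A collection of sets {\bf shatters} $Z$ if every subset of $Z$ is the trace of one of its members.

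\begin{lemma}\label{shatter}
If a family $\cf$ shatters no triple, then $\cd(\cf)$ is a peak-pit domain.
\end{lemma}
\begin{proof}
Let $Z$ be a triple. Some subset of $Z$ is not a trace, and this subset is neither $\emptyset$ nor $Z$. If it is $\{x\}$, then no order of $\cd(\cf)$ ranks $x$ first in $Z$. If it is $Z\setminus\{x\}$, then no order ranks $x$ last in $Z$. \qed
\end{proof}

\section{Geodesics, shuffles and cutpaths}

We use the terminology of \cite{Li25}. Two linear orders are {\bf alike} if one arises from the other by exchanging two adjacent alternatives, which form their {\bf switching pair}. A {\bf geodesic} $\ca$ from $R$ to $T$ is a shortest sequence of linear orders from $R$ to $T$ in which consecutive orders are alike. Its set of orders is $K(\ca)$. Two geodesics from $R$ to $T$ are {\bf equivalent} if their sequences of switching pairs are related by repeatedly interchanging consecutive disjoint pairs. A domain is {\bf connected} if any two of its orders are joined inside the domain by a sequence of alike orders. It is {\bf directly connected} if this sequence can always be taken to be a geodesic.

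\begin{theorem}[Li \cite{Li25}]\label{li}
Let $\cd$ be a peak-pit domain on at least three alternatives.
\begin{description}
\item[(a)] Any two orders of $\cd$ are joined by a geodesic $\ca$ for which $\cd\cup K(\ca)$ is a peak-pit domain.
\item[(b)] If $\cd\cup K(\ca)$ is a peak-pit domain and $\cb$ is equivalent to $\ca$, then $\cd\cup K(\cb)$ satisfies the same never-conditions as $\cd\cup K(\ca)$.
\item[(c)] If $\cd$ is maximal among peak-pit domains, then it is a directly connected maximal Condorcet domain.
\end{description}
\end{theorem}

Consider an order containing the segment $x_1\cdots x_py_1\cdots y_q$. Carrying $y_1$ across $x_1\cdots x_p$, then $y_2$, and so on, gives a geodesic with only $pq+1$ orders. The geodesics equivalent to it visit all $\binom{p+q}{p}$ {\bf shuffles} of the two words, that is, all ways of interleaving them. Thus one class of equivalent geodesics, as in Theorem~\ref{li}(b), can visit many orders. The next lemma says when several such classes can be added together. If $\cS$ and $\cT$ each consist of the initial segments of one linear order, it gives the concatenation and shuffle scheme of \cite{KS23,Sli20}.

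\begin{lemma}\label{glue}
Let $\cf$ and $\cg$ be families on disjoint sets $X$ and $Y$, neither of which shatters a triple. Let $X\in\cS\subseteq\cf$ and $\emptyset\in\cT\subseteq\cg$, and suppose that neither $\cS$ nor $\cT$ shatters a pair. Then the family
$$\ch=\cf\cup\{X\cup G:G\in\cg\}\cup\{S\cup T:S\in\cS,\ T\in\cT\}$$
on $X\cup Y$ shatters no triple.
\end{lemma}
\begin{proof}
Let $Z$ be a triple.

{\bf Case 1.} Suppose $Z\subseteq X$ or $Z\subseteq Y$. Every member of $\ch$ has its trace on $X$ in $\cf$ and its trace on $Y$ in $\cg$. Hence $Z$ is not shattered.

{\bf Case 2.} Suppose $Z=\{x,x',y\}$ with $x,x'\in X$ and $y\in Y$. Every member of $\ch$ that contains $y$ has its trace on $X$ in $\cS$. If $\ch$ shattered $Z$, then $\cS$ would shatter $\{x,x'\}$.

{\bf Case 3.} Suppose $Z=\{x,y,y'\}$ with $x\in X$ and $y,y'\in Y$. Every member of $\ch$ that omits $x$ has its trace on $Y$ in $\cT$. If $\ch$ shattered $Z$, then $\cT$ would shatter $\{y,y'\}$. \qed
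\end{proof}

We will let each of $\cS$ and $\cT$ consist of two chains. Take two {\bf tracks} of alternatives $a_1,a_2,\ldots$ and $b_1,b_2,\ldots$, and put $A_i=\{a_1,\ldots,a_i\}$ and $B_j=\{b_1,\ldots,b_j\}$.

\begin{definition}
A {\bf two-track family} of length $N$ is a family on $A_N\cup B_N$ that shatters no triple, contains $A_i\cup B_j$ for all $0\le i,j\le N$, and is unchanged when $a_i$ is exchanged with $b_i$ for all $i$ simultaneously. For $r\le j$ and $s\le N-j$, it has an {\bf $(r,s)$-junction at $j$} if it contains
$$A_{j-p}\cup\{a_{j+1},\ldots,a_{j+q}\}\cup B_j\qquad\text{for all }0\le p\le r\text{ and }0\le q\le s.$$
Let $\cf$ and $\cg$ be two-track families of lengths $N$ and $M$. Their {\bf product} $\cf*\cg$ is the family $\ch$ of Lemma~\ref{glue}, formed after raising all indices in $\cg$ by $N$, with
\begin{align*}
\cS&=\{A_i\cup B_N,\ A_N\cup B_i:0\le i\le N\},\\
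\cT&=\bigl\{\{a_{N+1},\ldots,a_{N+q}\},\ \{b_{N+1},\ldots,b_{N+q}\}:0\le q\le M\bigr\}.
\end{align*}
\end{definition}

\begin{lemma}\label{product}
The product $\cf*\cg$ is a two-track family of length $N+M$. It has an $(N,M)$-junction at $N$, all junctions of $\cf$, and all junctions of $\cg$ shifted by $N$.
\end{lemma}
\begin{proof}
On two alternatives from one track, no member of $\cS$ or $\cT$ has the later alternative alone as its trace. On two alternatives from different tracks, no member of $\cS$ omits both and no member of $\cT$ contains both. So Lemma~\ref{glue} applies, and no triple is shattered.

The set $A_i\cup B_j$ comes from $\cf$ if $i,j\le N$, and from $\cg$ if $i,j\ge N$. Otherwise it has the form $S\cup T$. The sets of the junction at $N$ also have this form. The symmetry and the remaining junctions are inherited from the factors. \qed
\end{proof}

We next recall how geodesics describe domains of maximal width. Let $\ca$ be a geodesic from a linear order on $n$ alternatives to its reverse. Its {\bf wiring diagram} has one wire for each alternative. The wires run from left to right, and read from top to bottom they show the successive orders of $\ca$. Any two wires cross exactly once. The crossings cut the wires into {\bf edges}, and the wires cut the plane into {\bf cells}.

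A {\bf cutpath} goes from the top cell to the bottom cell, at each step passing downwards through an edge. It crosses every wire once, and so determines a linear order. Let $\cc(\ca)$ be the domain of these orders. It is known that $\cc(\ca)$ is a maximal Condorcet domain, is peak-pit, and contains $K(\ca)$ \cite{DKK12,GR08}. (In \cite{DKK12}, cutpaths appear as the snakes of the dual rhombus tiling.) The following converse is also from \cite{DKK12}, and Theorem~\ref{li} gives a quick proof of it.

\begin{lemma}\label{width}
Every peak-pit domain $\cd$ of maximal width on at least three alternatives is contained in some $\cc(\ca)$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{li}(a) to two reverse orders of $\cd$. On any triple $Z$, the domain $K(\ca)_Z$ has at least four orders, while $(\cd\cup K(\ca))_Z$ has at most four. Hence $\cd_Z\subseteq K(\ca)_Z\subseteq\cc(\ca)_Z$. So $\cd\cup\cc(\ca)$ is a Condorcet domain, and maximality gives $\cd\subseteq\cc(\ca)$. \qed
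\end{proof}

\section{Size of connected Condorcet domains}

Let $\cf_1$ consist of all four subsets of $\{a_1,b_1\}$, and define
\begin{gather*}
\cf_2=\cf_1*\cf_1,\qquad \cf_4=\cf_2*\cf_2,\qquad \cf_8=\cf_4*\cf_4,\\
\ch_1=\cf_8,\qquad \ch_{k+1}=\ch_k*\cf_8 .
\end{gather*}
For a non-empty domain $\cd$, let $d(\cd)$ be the average, over $R\in\cd$, of the number of orders in $\cd$ that are alike to $R$.

Our theorems rest on two counting statements, whose proofs are postponed to the Appendix.

\begin{proposition}\label{count}
For every $k\ge1$, we have $|\cd(\ch_k)|\ge 386000^{\,k-1}$.
\end{proposition}

\begin{proposition}\label{tradeoff}
Let $\ca$ be a geodesic from a linear order on $n\ge3$ alternatives to its reverse. Then
$$\ln|\cc(\ca)|+d(\cc(\ca))\le\Bigl(\frac34+\ln2\Bigr)n.$$
\end{proposition}

To use the second proposition, we relate $d(\cd)$ to the removal of an alternative.

\begin{lemma}\label{delete}
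Let $\cd$ be a maximal Condorcet domain on a set $X$ of $n$ alternatives, and suppose that $\cd$ is peak-pit. Then
$$\sum_{x\in X}|\cd_{-x}|=(n-d(\cd))\,|\cd|.$$
\end{lemma}
\begin{proof}
Fix $x$. Let $R,T\in\cd$ agree on $X\setminus\{x\}$, with $x$ ranked higher in $R$ than in $T$. Let $Q$ be obtained by placing $x$ at an intermediate position. On any triple, either $Q$ agrees with $R$ or $T$, or the restrictions of $R,Q,T$ have the form $xyz$, $yxz$, $yzx$. In the latter case, $Q$ has the same top as $T$ and the same bottom as $R$. So $Q$ satisfies every peak-pit condition of $\cd$, as observed for triples in \cite{Li25}. By maximality, $Q\in\cd$.

Therefore the orders of $\cd$ with a given restriction to $X\setminus\{x\}$ place $x$ in consecutive positions. If there are $m$ of them, they contain exactly $m-1$ pairs of alike orders. Hence $|\cd|-|\cd_{-x}|$ is the number of pairs of alike orders in $\cd$ whose switching pair contains $x$. Summing over $x$ counts each pair of alike orders twice, and so gives $d(\cd)|\cd|$. \qed
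\end{proof}

We can now prove the lower bound.

\begin{theorem}\label{lower}
There are directly connected maximal Condorcet domains of size $\Omega(2.234^n)$ on $n$ alternatives. Moreover, $f(n)\ge h(n)=\Omega(2.234^n)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{shatter} and~\ref{product}, $\cd(\ch_k)$ is a peak-pit domain on $16k$ alternatives. Since $h$ is non-decreasing, Proposition~\ref{count} gives
$$h(n)\ge386000^{\lfloor n/16\rfloor-1}\qquad\text{for }n\ge16.$$
Now $2.234^4<24.91$ and $24.91^4<386000$, which proves the second statement. A peak-pit domain of size $h(n)$ is maximal among peak-pit domains, so the first statement follows from Theorem~\ref{li}(c). \qed
\end{proof}

For maximal width, we have the following upper bound.

\begin{theorem}\label{upper}
For every $n\ge1$, we have $g(n)\le2.374^n$. Equivalently, a wiring diagram of $n$ pairwise crossing wires has at most $2.374^n$ cutpaths.
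\end{theorem}
\begin{proof}
Put $\gamma=2.374$. We use induction on $n$, the cases $n\le2$ being clear. For $n\ge3$, Lemma~\ref{width} shows that it suffices to bound the size of $\cd=\cc(\ca)$. This size equals the number of cutpaths by Lemma~\ref{exits}(a) in the Appendix.

{\bf Case 1.} Suppose $d(\cd)\le(1-1/\gamma)n$. Each $\cd_{-x}$ is a peak-pit domain of maximal width. So Lemma~\ref{delete} gives $n\,g(n-1)\ge n|\cd|/\gamma$, and hence $|\cd|\le\gamma^n$.

{\bf Case 2.} Suppose $d(\cd)>(1-1/\gamma)n$. Then Proposition~\ref{tradeoff} gives
$$|\cd|^{1/n}\le2e^{1/\gamma-1/4}<2e^{0.17123}<2.3736<\gamma.$$
This completes the induction. \qed
\end{proof}

\section{Conclusion}

Inserting several classes of equivalent geodesics at each junction raises the lower bound on the growth rate of Condorcet domains from $2.198139$ to $2.234$. The new domains are peak-pit, so the best known rate is now attained by connected domains, without the replacement scheme. Counting the adjacent swaps that disappear with an alternative lowers the upper bound on the growth rate for peak-pit domains of maximal width from $2.461$ to $2.374$.

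The exact rates remain open. Lemma~\ref{glue} allows any collections $\cS$ and $\cT$ that shatter no pair, and we do not know whether two chains are the best choice. An improvement of the base in Theorem~\ref{upper} to a number below $2.234$ would show that, among peak-pit domains, maximal width costs an exponential factor.

\appendix
\section*{\Large Appendix: Proofs of Propositions \ref{count} and \ref{tradeoff}}

For Proposition~\ref{count}, we count the chains that end at the sets $A_i\cup B_j$. These numbers satisfy linear inequalities with non-negative coefficients, and it suffices to find one vector that grows by a factor of $386000$ over sixteen alternatives. For Proposition~\ref{tradeoff}, we follow a random cutpath. In each cell, we bound the entropy of the next step together with the probability that a swap is available.

\section{Lemmas for two-track families}

For a two-track family $\cf$, let $U(i,j)=U_\cf(i,j)$ be the number of chains in $\cf$ from $\emptyset$ to $A_i\cup B_j$. Then $U(i,j)=U(j,i)\ge1$ and $U(i+1,0)\ge U(i,0)$. For $1\le r\le j$ and $q\ge1$, put
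$$E_r(j,q)=\sum_{p=1}^{r}\binom{p+q-2}{p-1}U(j,j-p).$$

\begin{lemma}\label{rec}
Let $\cf$ be a two-track family of length $N$, and let $1\le r\le j\le N$. Then {\rm(a)} holds, and {\rm(b)--(d)} hold for $1\le q\le N-j$.
\begin{description}
\item[(a)] $U(j,j)\ge2U(j,j-1)$.
\item[(b)] $U(j+q,j)\ge U(j+q-1,j)+U(j+q,j-1)$.
\item[(c)] If $\cf$ has an $(r,s)$-junction at $j$ and $q\le s$, then
$$U(j+q,j)\ge U(j+q-1,j)+U(j+q,j-1)+E_r(j,q).$$
\item[(d)] $U(j+q,j-1)\ge E_r(j,q)$.
\end{description}
\end{lemma}
\begin{proof}
(a) Count the chains whose last added alternative is $a_j$ or $b_j$.

(b) Count the chains whose last added alternative is $a_{j+q}$ or $b_j$.

(c) It suffices to find $E_r(j,q)$ chains whose last added alternative is $a_j$. For $1\le p\le r$, take one of the $U(j,j-p)$ chains from $\emptyset$ to $A_{j-p}\cup B_j$. Continue it by a shuffle of $a_{j-p+1}\cdots a_j$ and $a_{j+1}\cdots a_{j+q}$ that starts with $a_{j+1}$ and ends with $a_j$. There are $\binom{p+q-2}{p-1}$ such shuffles, and all sets visited belong to the junction. The chains are distinct, since the set reached just before $a_{j+1}$ is added determines $p$.

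(d) For $1\le p\le r$, take a chain from $\emptyset$ to $A_j\cup B_{j-p}$ and add $a_{j+1}$. Continue by any of the $\binom{p+q-2}{p-1}$ shuffles of $a_{j+2}\cdots a_{j+q}$ and $b_{j-p+1}\cdots b_{j-1}$. All new sets have the form $A_i\cup B_{i'}$, and the chains are distinct as in (c). \qed
\end{proof}

Before the main count, we illustrate the lemma on small numbers of alternatives.

\begin{example}
For a two-track family $\cg$ of length $M$, define $\cg^\dagger$ by complementing all members and replacing each index $i$ by $M+1-i$. This is a two-track family whose chains are the reversed chains of $\cg$. If $\cf$ has length $N$, then $|\cd(\cf*\cg^\dagger)|$ is at least
\begin{equation}\label{join}
U_\cf(N,N)U_\cg(M,M)+4\sum_{p=1}^N\sum_{q=1}^M\binom{p+q-2}{p-1}U_\cf(N,N-p)U_\cg(M,M-q).
\end{equation}
The first term counts concatenations. In each remaining order, the segment from the first alternative of the second factor to the last alternative of the first factor is a shuffle. It interleaves the last $p$ alternatives of either track of $\cf$ with the first $q$ alternatives of either track of $\cg^\dagger$.

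Let $\cp$ consist of the intervals of the sequence $a_2,a_1,b_1,b_2$, including the empty one. This is a two-track family of length $2$. Put $\cp'=\cp*\cf_2$ and $\cp''=\cp'*\cf_2$. A direct count for $\cp$, followed by Lemma~\ref{rec}, gives the following lower bounds for $U(N,N),U(N,N-1),\ldots,U(N,0)$:
\begin{align*}
\cp&:\ 8,\ 4,\ 2;\\
\cp'&:\ 192,\ 96,\ 36,\ 8,\ 2;\\
\cp''&:\ 4608,\ 2304,\ 876,\ 200,\ 58,\ 12,\ 2.
\end{align*}
For $(\cf,\cg)=(\cp,\cp)$, the value of (\ref{join}) is $224=f(8)$. The pairs $(\cp',\cp')$ and $(\cp'',\cp')$ give
$$h(16)\ge131776\qquad\text{and}\qquad h(20)\ge3222432.$$
The largest domains found in \cite{KMRZ26} have sizes $131536$ and $3155366$, respectively.
\end{example}

\section{Proof of Proposition \ref{count}}

\begin{proof}
Fix $k$ and write $U=U_{\ch_k}$. Put $\ell(j)=\gcd(j,8)$. By Lemma~\ref{product}, the family $\ch_k$ has an $(\ell(j),\ell(j))$-junction at every $j$ with $0<j<8k$. Let
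$$(x_1,\ldots,x_8)=(3400,\ 1314,\ 374,\ 146,\ 30,\ 10,\ 3,\ 1).$$
Suppose that $m<8k$ is a positive multiple of $8$ and that $\alpha>0$ satisfies
\begin{equation}\label{hyp}
U(m,m-p)\ge\alpha x_p\qquad\text{for }1\le p\le8.
\end{equation}
We show that (\ref{hyp}) also holds with $m+8$ and $386000\,\alpha$ in place of $m$ and $\alpha$.

The numbers $e_q=\sum_{p=1}^8\binom{p+q-2}{p-1}x_p$, for $q=1,\ldots,8$, are
$$5278,\ 7973,\ 11826,\ 17298,\ 25010,\ 35792,\ 50742,\ 71296.$$
Define $V(0,0)=2x_1$ and $V(q,0)=V(q-1,0)+2e_q$. For $1\le j\le7$ and $1\le q\le8-j$, define
\begin{align*}
V(j,j)&=2V(j,j-1),\\
V(j+q,j)&=V(j+q-1,j)+V(j+q,j-1)+J(j,q),
\end{align*}
where
$$J(j,q)=\sum_{p=1}^{\ell(j)}\binom{p+q-2}{p-1}V(j,j-p)\quad\text{if }q\le\ell(j),$$
and $J(j,q)=0$ otherwise.

Then $U(m+i,m+j)\ge\alpha V(i,j)$ whenever $V(i,j)$ is defined. For $j=0$, this follows from (\ref{hyp}) and Lemma~\ref{rec}(a), (c) and (d), where (c) and (d) each contribute one copy of $e_q$. For $j\ge1$, it follows by induction from Lemma~\ref{rec}(a)--(c), since $\ell(m+j)=\ell(j)$. Table~\ref{values} lists all the values.

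\begin{table}[ht]
\centering
\caption{The values of $V$ and the non-zero values of $J$.}\label{values}
\begin{tabular}{c|l}
\hline
$j$ & \ $V(j,j),\ V(j+1,j),\ \ldots,\ V(8,j)$\\
\hline
0 & \ 6800, 17356, 33302, 56954, 91550, 141570, 213154, 314638, {\bf 457230}\\
1 & \ 34712, 85370, 142324, 233874, 375444, 588598, 903236, {\bf 1360466}\\
2 & \ 170740, 431736, 817584, 1193028, 1781626, 2684862, {\bf 4045328}\\
3 & \ 863472, 2112792, 3305820, 5087446, 7772308, {\bf 11817636}\\
4 & \ 4225584, 10787204, 20690432, 35347028, {\bf 56717532}\\
5 & \ 21574408, 53052044, 88399072, {\bf 145116604}\\
6 & \ 106104088, 268245636, {\bf 507795148}\\
7 & \ 536491272, {\bf 1312532056}\\
\hline
$j$ & \ $J(j,1),\ \ldots,\ J(j,\ell(j))$\\
\hline
1 & \ 17356\\
2 & \ 118672, 151974\\
3 & \ 431736\\
4 & \ 3255800, 4815782, 6884288, 9552868\\
5 & \ 10787204\\
6 & \ 73742476, 94432908\\
7 & \ 268245636\\
\hline
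\end{tabular}
\end{table}

The numbers $386000\,x_p$, for $p=1,\ldots,8$, are
\begin{gather*}
1312400000,\quad 507204000,\quad 144364000,\quad 56356000,\\
11580000,\quad 3860000,\quad 1158000,\quad 386000.
\end{gather*}
Comparing them with the bold entries, read upwards, gives $V(8,8-p)\ge386000\,x_p$ for every $p$, as required.

Finally, (\ref{hyp}) holds for $m=8$ with $\alpha=1/3400$, since $U(8,8-p)\ge1$. After $k-1$ steps, we obtain
$$|\cd(\ch_k)|=U(8k,8k)\ge U(8k,8k-1)\ge386000^{\,k-1}.$$
This proves Proposition~\ref{count}. \qed
\end{proof}

\section{Lemmas for wiring diagrams}

Fix the wiring diagram of a geodesic $\ca$ as in Proposition~\ref{tradeoff}. The {\bf label} of a cell is the set of wires above it. The labels along a cutpath increase under inclusion. A {\bf corner} of a cell is a crossing at which its upper and lower boundaries meet. A bounded cell has a left and a right corner, and an unbounded cell has at most one corner.

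The edges on the lower boundary of a cell, listed from left to right, are its {\bf exits}. Those other than the first and the last are {\bf middle exits}. We define {\bf entrances} and {\bf middle entrances} in the same way from the upper boundary. Turning the diagram upside down exchanges exits with entrances, so each statement about one applies to the other.

Part (b) of the next lemma is due to Knuth \cite{Knu92}. The relation between middle exits and single entrances in part (c) is used in \cite{FV11}, in the converse direction.

\begin{lemma}\label{exits}
\begin{description}
\item[(a)] A wire contains at most one exit of a given cell. Hence distinct cutpaths determine distinct linear orders.
\item[(b)] The cells of a cutpath have at most $n$ middle exits in total.
\item[(c)] If a bounded cell has only one entrance, then that edge is a middle exit of the cell above it.
\end{description}
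\end{lemma}
\begin{proof}
Let $e$ and $e'$ be edges of a wire $x$, with $e$ to the left of $e'$. Let $v$ and $v'$ be the cells above them. Suppose $e$ is not the last exit of $v$. Then, at the right end of $e$, some wire $y$ crosses $x$ from below. It stays above $x$ from there on. So $y$ is in the label of $v'$ but not in the label of $v$. Likewise, if $e'$ is not the first exit of $v'$, then some wire is in the label of $v$ but not in the label of $v'$.

(a) If $v=v'$, then $e$ is not the last exit of $v$, and the observation gives a contradiction. Thus a linear order determines the edges of its cutpath one by one.

(b) By the observation, two middle exits on the same wire belong to cells with incomparable labels. Such cells cannot lie on one cutpath.

(c) Both ends of the edge are corners of the cell below it, so both are crossings with the wire directly below. The cell above therefore continues past both ends. \qed
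\end{proof}

\begin{lemma}\label{corner}
Suppose a cutpath enters a cell $v$ through an edge $e$ of the wire $x$ and leaves through an edge $e'$ of the wire $y$. If exchanging $x$ and $y$ in its linear order gives an order of $\cc(\ca)$, then $e$ and $e'$ meet at a corner of $v$.
\end{lemma}
\begin{proof}
Let $L$ be the set of wires above $e$. The cutpath of the new order crosses $x$ at an edge whose set of wires above is $L\cup\{y\}$. Every other wire crosses $x$ exactly once, so $y$ is the only wire that crosses $x$ between these two edges. Hence $e$ ends at the crossing of $x$ and $y$. The same argument on the wire $y$ shows that $e'$ ends there too. An entrance and an exit of $v$ can meet only at a corner. \qed
\end{proof}

\section{Lemmas for random cutpaths}

We write $H(q)=-\sum_iq_i\ln q_i$ for the entropy of a probability vector $q$, and put
$$\beta=\tfrac12+\ln2,\qquad\kappa=1-\ln2.$$
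Note that $\beta>1$, $\kappa>0$ and $\beta+\kappa=\frac32$.

\begin{lemma}\label{entropy}
Let $q=(q_1,\ldots,q_k)$ be a probability vector with positive entries, where $k\ge2$, and let $t=1-q_1-q_k$. Then
$$H(q)+q_1^2+q_k^2\le\beta+\frac{k-2}{4}-\kappa t.$$
\end{lemma}
\begin{proof}
Put $s=1-t$ and $\eta(u)=u^2-u\ln u$. For $0\le\delta<s/2$, the derivative of $\eta(s/2+\delta)+\eta(s/2-\delta)$ with respect to $\delta$ is
$$4\delta-\ln\frac{s+2\delta}{s-2\delta}\le4\delta-\frac{4\delta}{s}\le0.$$
Also, $-s\ln s=t-\sum_{i\ge2}t^i/(i(i-1))\le t-t^2/2$. Hence
$$\eta(q_1)+\eta(q_k)\le2\eta(s/2)=\frac{s^2}{2}-s\ln s+s\ln2\le\beta-t\ln2.$$
If $k=2$, then $t=0$ and we are done. Otherwise, concavity and the inequality $\ln u\le u-1$ give
$$-\sum_{i=2}^{k-1}q_i\ln q_i\le t\ln\frac{k-2}{t}=2t\ln2+t\ln\frac{k-2}{4t}\le2t\ln2+\frac{k-2}{4}-t.$$
Adding the last two estimates proves the lemma. \qed
\end{proof}

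Choose a cutpath uniformly at random. Every edge is used with positive probability. Given that the cutpath visits a cell $v$, its parts above and below $v$ are independent, because any upper part can be combined with any lower part.

For a cell $v$ other than the bottom cell, let $q=(q_1,\ldots,q_k)$ be the distribution of the exit used, given that $v$ is visited. Define $H^+(v)=H(q)$ and
$$\psi^+(v)=\begin{cases}
q_1^2+q_k^2&\text{if }k\ge2,\\
3/2&\text{if $k=1$ and $v$ is bounded},\\
1&\text{if $k=1$ and $v$ is unbounded}.
\end{cases}$$
For a cell other than the top cell, define $H^-(v)$ and $\psi^-(v)$ in the same way from the entrances. For a cell that is neither top nor bottom, let $\varphi(v)$ be the probability, given that $v$ is visited, that the entrance and the exit used meet at a corner.

\begin{lemma}\label{split}
For every cell $v$ other than the top and bottom cells,
$$2\varphi(v)\le\psi^+(v)+\psi^-(v).$$
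\end{lemma}
\begin{proof}
Let $(p_1,\ldots,p_l)$ and $(q_1,\ldots,q_k)$ be the distributions of the entrance and the exit. By symmetry, we may assume $l\le k$.

{\bf Case 1.} Suppose $l\ge2$. By independence,
$$2\varphi(v)\le2p_1q_1+2p_lq_k\le p_1^2+p_l^2+q_1^2+q_k^2.$$

{\bf Case 2.} Suppose $l=1$, $k\ge2$ and $v$ is bounded. Put $s=q_1+q_k\le1$. Since $(1-s)(3-s)\ge0$, we have
$$2\varphi(v)\le2s\le\frac32+\frac{s^2}{2}\le\frac32+q_1^2+q_k^2.$$

{\bf Case 3.} Suppose $l=1$, $k\ge2$ and $v$ is unbounded. There is at most one corner, so $2\varphi(v)\le2\max(q_1,q_k)\le1+q_1^2+q_k^2$.

{\bf Case 4.} Suppose $l=k=1$. Then $2\varphi(v)\le2\le\psi^+(v)+\psi^-(v)$. \qed
\end{proof}

\section{Proof of Proposition \ref{tradeoff}}

\begin{proof}
Write $\cd=\cc(\ca)$, and let $v_0,\ldots,v_n$ be the cells of the random cutpath. By Lemma~\ref{exits}(a), its linear order is uniform on $\cd$. Applying the chain rule for entropy downwards and upwards gives
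$$\ln|\cd|=\mathbb E\sum_{i=0}^{n-1}H^+(v_i)=\mathbb E\sum_{i=1}^{n}H^-(v_i).$$
By Lemma~\ref{corner}, we have $d(\cd)\le\mathbb E\sum_{i=1}^{n-1}\varphi(v_i)$. Since $\psi^+$ and $\psi^-$ are non-negative, Lemma~\ref{split} yields
\begin{equation}\label{twosums}
2\ln|\cd|+2d(\cd)\le\mathbb E\sum_{i=0}^{n-1}(H^++\psi^+)(v_i)+\mathbb E\sum_{i=1}^{n}(H^-+\psi^-)(v_i).
\end{equation}

Let $\mu^+$ be the expected number of middle exits used by the cutpath. Let $\sigma^+$ be the expected number of bounded cells on it that have only one exit. Define $\mu^-$ and $\sigma^-$ in the same way for entrances.

Consider the first sum in (\ref{twosums}). A cell with only one exit contributes $\beta+\kappa$ if it is bounded, and $1<\beta$ otherwise. By Lemma~\ref{entropy}, any other cell contributes at most $\beta+m/4-\kappa t$, where $m$ is its number of middle exits and $t$ is the conditional probability of using one. By Lemma~\ref{exits}(b), the numbers $m$ add up to at most $n$ along every cutpath. Therefore
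$$\mathbb E\sum_{i=0}^{n-1}(H^++\psi^+)(v_i)\le\beta n+\frac n4+\kappa(\sigma^+-\mu^+).$$
Symmetrically, the second expectation in (\ref{twosums}) is at most $\beta n+n/4+\kappa(\sigma^--\mu^-)$.

Lemma~\ref{exits}(c) gives $\sigma^-\le\mu^+$, and its upside-down version gives $\sigma^+\le\mu^-$. So the two terms involving $\kappa$ have a non-positive sum, and
$$\ln|\cd|+d(\cd)\le\beta n+\frac n4=\Bigl(\frac34+\ln2\Bigr)n.$$
This proves Proposition~\ref{tradeoff}. \qed
\end{proof}

\end{document}
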